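\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cwd}{\operatorname{cwd}}
\newcommand{\lcwd}{\operatorname{lcwd}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}

\title{A short proof that there are infinitely many\\ minimal classes of unbounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Planar graphs form the only minimal minor-closed class of unbounded tree-width.
For clique-width the picture is very different: Collins, Foniok, Korpelainen, Lozin and Zamaraev
showed that every non-zero periodic binary word defines a minimal hereditary class of unbounded
clique-width and linear clique-width, and that infinitely many classes arise in this way.
We give a short proof of both statements directly from the definitions.
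Unboundedness follows from the pigeonhole principle, and minimality follows by sorting the vertices
according to one explicit formula.
\end{abstract}

\section{Introduction}

Many hard algorithmic problems can be solved efficiently on graphs of bounded clique-width \cite{CMR},
so it is natural to ask what forces this parameter to be large. Deleting vertices never increases
clique-width, and the question is therefore usually posed for hereditary classes. For tree-width and
minor-closed classes, the class of planar graphs is the only minimal obstruction \cite{RS}.
The first minimal hereditary classes of unbounded clique-width were found by Lozin \cite{Lozin}.
Collins, Foniok, Korpelainen, Lozin and Zamaraev \cite{CFKLZ} then proved that there are infinitely many.
They associated a class $\GG_\alpha$ with each infinite binary word $\alpha$ and showed that it is minimal,
for both clique-width and linear clique-width, whenever $\alpha$ is periodic and contains a $1$.

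Their proof of unboundedness first treats the word $111\ldots$ by a search procedure in a coloured grid,
and then reduces other words to this one by means of vertex-minors and rank-width.
Their proof of minimality cuts a graph into pieces, bounds the width of each piece and reassembles the
pieces with a composition lemma. Brignall and Cocks extended the theorem twice.
In \cite{BC1} they obtained uncountably many minimal classes, relying on the lower bound of \cite{CFKLZ}
and proving minimality with cluster graphs and Menger's theorem. In \cite{BC2} they developed a more general
framework, with a lower bound based on Ramsey theory and an upper bound based on a decomposition into
``veins and slices''.

In the present paper, we prove the theorem of \cite{CFKLZ} without any of these tools.
For the lower bound we use a grid with many more rows than columns. A simple cut of such a grid can separate
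only a few of its rows, so it leaves a whole row on each side, and these two rows show that the cut is not
simple after all. This works for all words at once. For the upper bound we write down a single ordering
of the vertices. It gives a linear bound where \cite{CFKLZ} has a quadratic one.
No external result is used.

The classes, and the cycles that tell them apart, are those of \cite{CFKLZ}. So is the observation,
which builds on \cite{Lozin}, that in a proper subclass only a few rows can cross a wide strip of columns
without a gap. The role of two-row subgraphs was identified in \cite{BC2}. Playing a balanced cut against
long paths that lie on either side of it is an idea used for a different class by Lozin, Razgon and
Zamaraev \cite{LRZ}. Our contribution is the two short arguments in Lemmas~\ref{lem:lower} and~\ref{lem:upper}.

Section~\ref{sec:pre} contains the definitions and two standard facts. In Section~\ref{sec:minimal} we prove
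that the classes are minimal. Section~\ref{sec:more}, which is not needed for the main theorem, carries
the lower bound over to larger alphabets. In Section~\ref{sec:conclusion} we show that infinitely many
of the classes are distinct, and we pose an open problem.

\section{Preliminaries}
\label{sec:pre}

Graphs are simple and undirected, and $G[U]$ is the subgraph of $G$ induced by $U$.
Two vertices of a set $U\subseteq V(G)$ are \emph{$U$-similar} if they have the same neighbours in
$V(G)\setminus U$. We write $\mu(U)$ for the number of classes of this equivalence relation.

A \emph{$w$-expression} builds a graph with vertex labels from $\{1,\ldots,w\}$ by four operations:
creating a labelled vertex, taking the disjoint union of two graphs, joining all vertices with one label
to all vertices with another, and renaming a label. The \emph{clique-width} $\cwd(G)$ is the least $w$
for which some $w$-expression builds $G$ \cite{CER}. The \emph{linear clique-width} $\lcwd(G)$ is defined
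in the same way, except that every union must have a single vertex as one of its operands.
Thus $\cwd(G)\le\lcwd(G)$. A class of finite graphs is \emph{hereditary} if it is closed under induced
subgraphs. Such a class is \emph{minimal of unbounded (linear) clique-width} if the parameter is unbounded
in it, but bounded in each of its proper hereditary subclasses.

We use clique-width only through the next two lemmas. Both are well known (see, for instance, \cite{LRZ}
for a version of the first and \cite{Gurski} for the second), and we include their proofs for completeness.

\begin{lemma}\label{lem:cut}
Let $\cwd(G)\le w$, and let $A$ be a set of at least $m\ge 1$ vertices of $G$.
Then there is a set $U\subseteq V(G)$ with $\mu(U)\le w$ and $m\le |U\cap A|<2m$.
\end{lemma}

\begin{proof}
In a $w$-expression for $G$, take a shortest subexpression whose vertex set $U$ contains at least $m$
vertices of $A$. It is either a single vertex or a union of two parts with fewer than $m$ vertices of $A$ each,
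so $|U\cap A|<2m$. All edges leaving $U$ are created later, and vertices that share a label at the end of
the subexpression are treated alike from then on. Hence they are $U$-similar.
\end{proof}

\begin{lemma}\label{lem:order}
If $V(G)$ has an ordering in which $\mu(U)\le w$ for every initial segment $U$, then $\lcwd(G)\le w+1$.
\end{lemma}

\begin{proof}
Suppose that $G[U]$ has been built with one label for each $U$-similarity class. Add the next vertex $x$
with an unused label. Its neighbourhood in $U$ is a union of classes, and we join it to these classes.
Since $U$-similar vertices are also $(U\cup\{x\})$-similar, renaming now leaves one label for each
$(U\cup\{x\})$-similarity class, and we can continue.
\end{proof}

A \emph{factor} of a word is a string of consecutive letters in it. An infinite word $\alpha$ is
\emph{almost periodic} if for each of its factors $\beta$ there is a $t$ such that every factor of $\alpha$
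of length $t$ contains $\beta$. A word of period $p$ has this property, with $t=|\beta|+p-1$.

\section{Minimal classes defined by binary words}
\label{sec:minimal}

Let $\alpha=\alpha_1\alpha_2\ldots$ be an infinite binary word. The graph $\PP^\alpha$ has a vertex $v_{i,j}$
in \emph{row} $i$ and \emph{column} $j$ for all $i,j\ge 1$. Edges occur only between consecutive columns, and
\[
v_{i,j}\text{ is adjacent to }v_{i',j+1}\quad\Longleftrightarrow\quad
\begin{cases}
i=i' & \text{if }\alpha_j=0,\\
i\ne i' & \text{if }\alpha_j=1.
\end{cases}
\]
The hereditary class $\GG_\alpha$ consists of the graphs isomorphic to finite induced subgraphs of $\PP^\alpha$.

\subsection{Unboundedness}

\begin{lemma}\label{lem:lower}
If the letter $1$ occurs infinitely often in $\alpha$, then $\GG_\alpha$ has unbounded clique-width.
\end{lemma}

\begin{proof}
Given $w$, choose $t$ so that $\alpha_1\ldots\alpha_t$ contains more than $w$ ones, and put $m=tw+1$.
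Let $G$ be the subgraph of $\PP^\alpha$ induced by the first $3m$ rows and the first $t+1$ columns,
and suppose that $\cwd(G)\le w$. Apply Lemma~\ref{lem:cut} with $A$ the first column, and colour $U$ black
and the rest of $G$ white. Then $\mu(U)\le w$, at least $m$ rows begin with a black vertex, and at least
$m$ rows begin with a white one.

For each $j$, at most $w$ rows change from black to white between columns $j$ and $j+1$. Indeed, if $i$ and $i'$
are two such rows, then the white vertex $v_{i,j+1}$ is adjacent to exactly one of the black vertices $v_{i,j}$
and $v_{i',j}$, so these are not $U$-similar. Symmetrically, at most $w$ rows change from white to black
between these columns. As $m>tw$, some row $a$ is entirely black and some row $b$ is entirely white.

Whenever $j\le t$ and $\alpha_j=1$, the rightmost neighbour of $v_{a,j}$ in row $b$ is $v_{b,j+1}$.
Hence no two of these vertices $v_{a,j}$ are $U$-similar. There are more than $w$ of them, a contradiction.
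\end{proof}

\subsection{Minimality}

A \emph{$(k,t)$-block} is the set of vertices of $\PP^\alpha$ that lie in some $k$ rows, not necessarily
consecutive, and some $t+1$ consecutive columns.

\begin{lemma}\label{lem:upper}
Let $k,t\ge 1$. If a finite set $S$ of vertices of $\PP^\alpha$ contains no $(k,t)$-block, then
$\lcwd(\PP^\alpha[S])\le k+t+4$.
\end{lemma}

\begin{proof}
A \emph{run} is a maximal set of consecutive vertices of one row that all belong to $S$.
For a vertex $v_{i,j}$ whose run starts in column $s$, put
\[
\key(v_{i,j})=\max\{s,\;j-t\}.
\]
Sort $S$ by key, breaking ties by row and then by column. Note that each run is listed from left to right.
Let $U$ be a non-empty initial segment, let $x$ be its last vertex, and let $c=\key(x)$.
By Lemma~\ref{lem:order}, it is enough to prove that $\mu(U)\le k+t+3$ in $\PP^\alpha[S]$.

Call $v_{i,j}\in U$ a \emph{tip} if $v_{i,j+1}\in S\setminus U$. Each run has at most one tip.
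Let $v_{i,j}\ne x$ be a tip whose run starts in column $s$. The keys of $v_{i,j}$ and $v_{i,j+1}$ differ,
since otherwise these vertices would be consecutive in the ordering and $v_{i,j}$ would be $x$.
Therefore $s\le j-t$, and the two keys are $j-t$ and $j+1-t$. As the first vertex is in $U$ and the second is not,
\[
s\le j-t\le c\le j+1-t.
\]
So the run covers all the columns $c,\ldots,c+t$. Fewer than $k$ runs do this, because $S$ contains no
$(k,t)$-block. Allowing for $x$, there are at most $k$ tips.

Now let $u\in U$ be a vertex that is not a tip. Any vertex of $S\setminus U$ in a column next to that of $u$
lies in a different row from $u$, so it is adjacent to $u$ exactly when the letter between the two columns is $1$.
Hence non-tips in the same column are $U$-similar.

Finally, $j-t\le\key(v_{i,j})\le j$, so $U$ contains every vertex of $S$ to the left of column $c$ and none to
the right of column $c+t$. In particular, the vertices to the left of column $c-1$ have no neighbours in
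$S\setminus U$ and lie in a single class. The tips account for at most $k$ further classes, and the non-tips in
columns $c-1,\ldots,c+t$ for at most $t+2$. Thus $\mu(U)\le k+t+3$.
\end{proof}

For $k$ rows and $k$ columns, the lemma gives $2k+3$ in place of the bound $(4k-2)(8k+1)$ of \cite{CFKLZ}.
The next theorem was proved in \cite{CFKLZ} for periodic words, and in \cite{BC1,BC2} for almost periodic ones.

\begin{theorem}\label{thm:min}
If $\alpha$ is an almost periodic (in particular, a periodic) binary word containing a $1$, then $\GG_\alpha$
is minimal of unbounded clique-width and minimal of unbounded linear clique-width.
\end{theorem}

\begin{proof}
The letter $1$ occurs infinitely often in $\alpha$, so both parameters are unbounded by Lemma~\ref{lem:lower}.
Let $X$ be a proper hereditary subclass of $\GG_\alpha$, and take $F\in\GG_\alpha\setminus X$.
For some $k$, the first $k$ rows and the first $k+1$ columns of $\PP^\alpha$ contain an induced copy of $F$.
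Choose $t$ so that every factor of $\alpha$ of length $t$ contains $\alpha_1\ldots\alpha_k$.
All rows of $\PP^\alpha$ are interchangeable, so every $(k,t)$-block contains an induced copy of $F$.
Consequently, if $\PP^\alpha[S]\in X$, then $S$ contains no $(k,t)$-block.
By Lemma~\ref{lem:upper}, every $G\in X$ satisfies $\cwd(G)\le\lcwd(G)\le k+t+4$.
\end{proof}

\section{Unboundedness over larger alphabets}
\label{sec:more}

Two further letters have been studied: $2$ in \cite{CFKLZ} and $3$ in \cite{BC1}.
If $\alpha_j=2$, then $v_{i,j}$ is adjacent to $v_{i',j+1}$ exactly when $i\le i'$, and if $\alpha_j=3$,
exactly when $i\ge i'$. Those papers establish unboundedness for the resulting classes with the help of
vertex-minors. Our argument applies to them almost unchanged.

\begin{lemma}\label{lem:more}
If a word $\alpha$ over $\{0,1,2,3\}$ has infinitely many non-zero letters, then $\GG_\alpha$ has unbounded
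clique-width.
\end{lemma}

\begin{proof}
Follow the proof of Lemma~\ref{lem:lower}, choosing $t$ so that $\alpha_1\ldots\alpha_t$ has more than $2w$
non-zero letters. If $\alpha_j\in\{2,3\}$, then any two rows induce a path on four vertices in columns $j$
and $j+1$. The two vertices of this path in either column have different neighbours on the path.
So the bound on colour changes still holds, and we again obtain a black row $a$ and a white row $b$.

For each $j\le t$ with $\alpha_j\ne0$, at least one of $v_{a,j}v_{b,j+1}$ and $v_{a,j+1}v_{b,j}$ is an edge.
Hence there are more than $w$ edges of one of these two kinds. Their black ends have distinct rightmost
neighbours in row $b$ in the first case, and distinct leftmost neighbours in the second.
Either way $\mu(U)>w$, a contradiction.
\end{proof}

\section{Conclusion and an open problem}
\label{sec:conclusion}

To reach the main theorem of \cite{CFKLZ}, it remains to tell infinitely many of the classes apart.

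\begin{theorem}\label{thm:main}
Infinitely many hereditary classes of graphs are minimal both of unbounded clique-width and of unbounded
linear clique-width.
\end{theorem}

\begin{proof}
For $n\ge2$, let $\alpha=(0^n1)^\infty$. By Theorem~\ref{thm:min}, the class $\GG_\alpha$ is minimal in both
senses. We show that the shortest cycle of length at least $8$ in $\GG_\alpha$ has length $2n+4$,
so that different values of $n$ give different classes.

The vertices of rows $1$ and $2$ in columns $n+2,\ldots,2n+2$, together with $v_{3,n+1}$ and $v_{3,2n+3}$,
induce a cycle of length $2n+4$. Conversely, let $C$ be an induced cycle of length at least $8$ in $\PP^\alpha$,
with leftmost column $\ell$ and rightmost column $r$. A vertex of $C$ in column $\ell$ has two neighbours in
column $\ell+1$, so $\alpha_\ell=1$. Likewise $\alpha_{r-1}=1$. If $r-1=\ell$, then each of the two columns holds
at least four vertices of $C$, and every vertex has at least three neighbours in $C$, which is impossible.
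Hence $r-1\ge\ell+n+1$. Both arcs of $C$ between a vertex in column $\ell$ and a vertex in column $r$ therefore
have at least $n+2$ edges, and $C$ has length at least $2n+4$.
\end{proof}

The restriction to $n\ge2$ is needed in this argument, since a cycle of length $6$ belongs to all of these classes.

Lemma~\ref{lem:lower} extends to the letters $2$ and $3$, but our proof of Lemma~\ref{lem:upper} does not,
because it uses the fact that adjacency between distinct rows is determined by the columns alone.
Minimality is known for almost periodic non-zero words over $\{0,1,2,3\}$ by the longer arguments of
\cite{BC1,BC2}. Can it also be proved by sorting the vertices according to an explicit key?
Already for the word $222\ldots$, this would give a new proof of Lozin's theorem \cite{Lozin} that
the bipartite permutation graphs form a minimal class of unbounded clique-width.

\end{document}
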